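\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gl}{\operatorname{gldim}}
\newcommand{\dom}{\operatorname{domdim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
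\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}
\title{Higher Auslander algebras from Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $d$-cluster tilting and $d$-precluster tilting modules from the Verlinde category in characteristic $p$.
For $1\leq d\leq p-3$, we obtain a $d$-representation-finite algebra with $(d+1)(p-1)/2$ simple modules.
It has the same Calabi--Yau dimension as the $d$-representation-finite algebra of type $A$ with $\binom{p-1}{d}$ simple modules.
Consequently, a fractionally Calabi--Yau algebra of finite global dimension with $r$ simple modules can have Calabi--Yau dimension of order $\sqrt r$. Type $A$, tensor products and replication never give more than $\log_2 r$.
\end{abstract}

\maketitle

\section{Introduction}
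Let $k$ be a field and $d\geq 1$ an integer. All algebras are finite-dimensional over $k$.
A module $M$ over an algebra $\Lambda$ is called {\em $d$-cluster tilting} if, for $X\in\mod\Lambda$, each of the two conditions
\[
\Ext^i(M,X)=0\ \text{ for } 0<i<d,\qquad \Ext^i(X,M)=0\ \text{ for } 0<i<d
\]
is equivalent to $X\in\add M$.
It is called {\em $d$-precluster tilting} if it is a generator-cogenerator, $\Ext^i(M,M)=0$ for $0<i<d$, and $\add M$ is stable under $\tau\Omega^{d-1}$ and $\tau^-\Omega^{1-d}$.
An algebra $\Gamma$ is {\em $d$-minimal Auslander--Gorenstein} if
\[
\id_\Gamma\Gamma\leq d+1\leq\dom\Gamma,
\]
and it is {\em $d$-Auslander} if moreover $\gl\Gamma\leq d+1$.
These notions are related as follows.

\begin{theorem}[{Iyama \cite{Iyama07}, Iyama--Solberg \cite[Proposition 4.4, Theorem 4.5]{IS}}]\label{intro:classical}
Let $\Gamma$ be a $d$-minimal Auslander--Gorenstein algebra and $Q$ an additive generator of its projective-injective modules.
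Then $M=\Hom_\Gamma(Q,\Gamma)$ is a $d$-precluster tilting module over $\Lambda=\End_\Gamma(Q)$, and $\Gamma\cong\End_\Lambda(M)$.
If $\Gamma$ is $d$-Auslander, then $M$ is $d$-cluster tilting.
Up to Morita equivalence, every $d$-precluster tilting module and every $d$-cluster tilting module arises in this way.
\end{theorem}

Chen \cite{Chen} has extended this correspondence to exact dg categories.
Such correspondences leave open which objects occur on their two sides, and this article is a contribution to that problem.
The basic case is that of a {\em $d$-representation-finite} algebra, i.e.~an algebra of global dimension at most $d$ with a $d$-cluster tilting module.
For $d=1$ and $k$ algebraically closed, these are the path algebras of Dynkin quivers, up to Morita equivalence.
Their main numerical invariant is the Calabi--Yau dimension.
A basic algebra $\Lambda$ of finite global dimension, with derived Nakayama functor $\nu$, is {\em twisted fractionally Calabi--Yau of dimension} $c(\Lambda)=u/\ell$ if $\nu^\ell(\Lambda)\cong\Lambda[u]$ for some integers $\ell>0$ and $u$.
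One omits the word ``twisted'' if $\nu^\ell\cong[u]$ as functors.
Write $r(\Lambda)$ for the number of simple $\Lambda$-modules.

\begin{theorem}[{Herschend--Iyama \cite[Theorem 1.1]{HI}}]\label{intro:HI}
Let $\Lambda$ be a basic connected $d$-representation-finite algebra whose basic $d$-cluster tilting module has $b$ indecomposable summands.
Then $\Lambda$ is twisted fractionally Calabi--Yau, and $c(\Lambda)=d\,(b-r(\Lambda))/b$.
\end{theorem}

The standard sources of large Calabi--Yau dimension are the algebras of type $A$ \cite{Iyama11,IO}, tensor products \cite{HI} and replicated algebras \cite{CIM}.
Everything obtained by iterating these constructions satisfies
\[
r(\Lambda)\geq 2^{c(\Lambda)},
\]
cf.~Proposition~\ref{prop:exponential}.
We show that in positive characteristic there are far smaller examples.

\begin{theorem}[Theorem~\ref{thm:RF}]\label{intro:main}
Suppose that $k$ has characteristic $p\geq5$, and let $1\leq d\leq p-3$.
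There is a basic connected $d$-representation-finite algebra $\Lambda$ such that
\begin{itemize}
\item[(1)] $\Lambda$ has $(d+1)(p-1)/2$ simple modules, all one-dimensional;
\item[(2)] its basic $d$-cluster tilting module has $p(p-1)/2$ indecomposable summands;
\item[(3)] $\Lambda$ is fractionally Calabi--Yau of dimension $d(p-d-1)/p$.
\end{itemize}
\end{theorem}

For $d=1$, this is a path algebra of type $A_{p-1}$.
For general $d$, the $d$-representation-finite algebra of type $A$ with the same Calabi--Yau dimension has $\binom{p-1}{d}$ simple modules.
For instance, for $p=101$ and $d=49$, we need $2500$ simple modules instead of more than $10^{28}$.

\begin{corollary}[Corollary~\ref{cor:sqrt}]\label{intro:sqrt}
For each prime $p=2n+1\geq5$, there is a connected fractionally Calabi--Yau algebra $\Lambda$ of finite global dimension in characteristic $p$ with
\[
r(\Lambda)=n^2\qquad\text{and}\qquad c(\Lambda)=\frac{n^2-1}{2n+1}>\frac{\sqrt{r(\Lambda)}-1}{2}.
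\]
\end{corollary}

One may think of $\Lambda$ as the Beilinson algebra of a projective space $\mathbb P^d$ formed in the Verlinde category $\Ver_p$.
The homogeneous coordinate ring of this projective space has finite length, and so only finitely many twists of the structure sheaf are modules.
The construction can be carried out with coefficients in a module category over $\Ver_p$.
In this generality it yields minimal Auslander--Gorenstein algebras, which have finite global dimension exactly when the coefficient category is semisimple, cf.~Theorem~\ref{thm:AG}.

The input from tensor categories is not new.
The symmetric powers in $\Ver_p$ were computed by Etingof--Ostrik--Venkatesh \cite{EOV}. Etingof \cite{Etingof} observed that the symmetric algebra of a non-invertible simple object is almost Koszul in the sense of Brenner--Butler--King \cite{BBK}.
We include the short proof as Lemma~\ref{lem:Koszul}.
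The link between almost Koszul algebras and $d$-representation-finite algebras goes back to \cite{BBK} for $d=1$ and was developed by Grant--Iyama \cite{GI}. Beilinson algebras play the corresponding role in the representation-infinite case \cite{MM}.
For $d=2$, our quivers come from $SU(3)$ graphs which also carry almost Koszul algebras in characteristic zero, by Evans--Pugh \cite{EP}.
To our knowledge, Theorem~\ref{intro:main} for general $d$ and Corollary~\ref{intro:sqrt} are new.

Our results fall short of determining how large these homological dimensions can be for a given number of simple modules.
We do not decide whether $c(\Lambda)$, or the global dimension of a higher Auslander algebra, is bounded by a function of that number.
Moreover, the characteristic in Corollary~\ref{intro:sqrt} grows with $r(\Lambda)$, and we do not know whether our algebras lift to characteristic zero in general.

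\subsection*{Conventions}
From now on, $k$ has characteristic $p\geq5$.
We write $\mod A$ for the category of finite-dimensional right modules over an algebra $A$, and $D=\Hom_k(-,k)$.
For a graded object $M=\bigoplus M_i$, we define $M\sh j$ by $M\sh j_i=M_{i-j}$.
An ungraded object is placed in degree $0$.

\section{Minimal Auslander--Gorenstein algebras from \texorpdfstring{$\Ver_p$}{Ver p}}
Throughout this section, we fix integers $m$ and $q$ with $2\leq m\leq p-2$ and $q\geq1$. We put
\begin{equation}\label{eq:parameters}
a=p-m,\qquad N=qp,\qquad d=q(m+1)-2.
\end{equation}
Theorem~\ref{intro:main} will be the case $q=1$, where $m=d+1$.

We use the following standard facts, cf.~\cite{Ostrik,EOV}.
Let $J_i$ be the indecomposable representation of $\Z/p$ of dimension $i$.
The {\em Verlinde category} $\V=\Ver_p$ is the quotient of $\mod k[\Z/p]$ by the negligible morphisms.
It is a semisimple rigid symmetric monoidal category, and the quotient functor $\sigma$ is $k$-linear and symmetric monoidal.
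The simple objects are $L_i=\sigma(J_i)$ for $1\leq i\leq p-1$.
They are self-dual and have endomorphism ring $k$, and
\begin{equation}\label{eq:Verlinde}
L_r\otimes L_s\cong\bigoplus_{i=1}^{\min(r,s,p-r,p-s)}L_{|r-s|+2i-1}.
\end{equation}
In particular, $\chi=L_{p-1}$ satisfies $\chi\otimes\chi\cong\one$ and $\chi\otimes L_r\cong L_{p-r}$.
The symmetry of $\chi\otimes\chi$ is a scalar. Its trace is $\dim\chi=-1$, so this scalar is $-1$.

Put $L=L_m$. Let $S=\bigoplus_jS^j$ be the symmetric algebra of $L$, so that $S^j$ is the object of coinvariants of the symmetric group $\mathfrak S_j$ on $L^{\otimes j}$.
For $j<p$, it is the image of the symmetrizer.
For $v<p$, let $E^v\subseteq L^{\otimes v}$ be the image of the antisymmetrizer.
Then $E^v=\sigma(\bigwedge^vJ_m)$.
Thus $E^m\cong\one$ and $E^{m-1}\cong L$, and $E^v=0$ for $m<v<p$.

\begin{lemma}[\cite{EOV,Etingof}]\label{lem:Koszul}
The following statements hold.
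\begin{itemize}
\item[(a)] We have $S^j=0$ for $j>a$, and $\omega=S^a$ is invertible.
\item[(b)] For $0\leq e\leq a$, the multiplication induces an isomorphism $S^{a-e}\cong(S^e)^*\otimes\omega$.
\item[(c)] The Koszul complex gives an exact sequence of graded left $S$-modules
\begin{equation}\label{eq:Koszul}
0\to\omega\sh p\to S\otimes E^m\sh m\to\cdots\to S\otimes E^1\sh1\to S\to\one\to0.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
We have $L\cong\chi\otimes L_a$.
The group $\mathfrak S_j$ acts on $\chi^{\otimes j}$ by the sign.
Hence, for $j<p$, the isomorphism $L^{\otimes j}\cong\chi^{\otimes j}\otimes L_a^{\otimes j}$ induces
\[
S^j\cong\chi^{\otimes j}\otimes\sigma\bigl(\textstyle\bigwedge^jJ_a\bigr).
\]
Under these isomorphisms, the multiplication of $S$ is induced by the exterior product.
Since $a+1<p$, we get $S^{a+1}=0$.
For $j>a+1$, the object $S^j$ is a quotient of $S^{a+1}\otimes L^{\otimes(j-a-1)}=0$.
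Also $S^a\cong\chi^{\otimes a}$. This shows (a).
The pairing $\bigwedge^eJ_a\otimes\bigwedge^{a-e}J_a\to\bigwedge^aJ_a\cong k$ is perfect, and monoidal functors preserve perfect pairings. This shows (b).

Let us show (c). The Koszul differential is induced by the inclusion $E^v\subseteq L\otimes E^{v-1}$ and the multiplication $S\otimes L\to S$.
We check exactness in each degree $w$, the case $w=0$ being clear.

Let $0<w<p$, and let $C$ be the component of multidegree $(1,\ldots,1)$ of the ordinary Koszul complex of $k[x_1,\ldots,x_w]$.
It is an exact complex of $k\mathfrak S_w$-modules, whose $v$-th term is induced from the module $\mathrm{triv}\boxtimes\mathrm{sgn}$ over $\mathfrak S_{w-v}\times\mathfrak S_v$.
Since $k\mathfrak S_w$ is semisimple, $C$ is contractible.
The degree $w$ component of (\ref{eq:Koszul}) is isomorphic to $L^{\otimes w}\otimes_{k\mathfrak S_w}C$, and so it is exact.

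Let $w\geq p$. If $v\leq m$ and $S^{w-v}\neq0$, then $w\leq a+v\leq p$, so that $w=p$ and $v=m$.
Thus the only term of the Koszul complex in these degrees is $S^a\otimes E^m\cong\omega$.
It is the highest component of $S\otimes E^m\sh m$, hence a submodule, and the first map in (\ref{eq:Koszul}) is its inclusion.
\end{proof}

\begin{definition}\label{def:coefficients}
A {\em coefficient category} is a category $\M\simeq\mod B$, for a non-zero self-injective algebra $B$, together with a $k$-linear left action of the monoidal category $\V$.
\end{definition}

The main example is $\M=\V$.
For $V\in\V$, the functor $V\otimes-$ on $\M$ has $V^*\otimes-$ as both a left and a right adjoint.
So it is exact and preserves the projective objects, which coincide with the injective ones.

Fix a coefficient category $\M$.
Let $\A$ be the abelian category of graded left $S$-modules in $\M$ with finitely many non-zero components.
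The exact functor $\A\to\M$, $M\mapsto M_j$, has a left adjoint $F_j$ and a right adjoint $G_j$, given by
\[
F_j(X)=\bigoplus_{e=0}^aS^e\otimes X\sh{j+e},\qquad
G_j(X)=\bigoplus_{e=0}^a(S^e)^*\otimes X\sh{j-e}.
\]
Both functors are exact.

\begin{lemma}\label{lem:Frobenius}
We have $F_j(X)\cong G_{j+a}(\omega\otimes X)$ for $X\in\M$.
In particular, if $X$ is projective, then $F_j(X)$ is projective and injective in $\A$.
\end{lemma}
\begin{proof}
The component of degree $j+a$ of $F_j(X)$ is $\omega\otimes X$.
By adjunction, its identity gives a morphism $F_j(X)\to G_{j+a}(\omega\otimes X)$.
In degree $j+a-e$, this is the isomorphism of Lemma~\ref{lem:Koszul}~(b) tensored with $X$.
The last assertion holds because $F_j$ preserves projectives and $G_{j+a}$ preserves injectives.
\end{proof}

For $n\geq1$, let $\A_n\subseteq\A$ be the full subcategory of the modules concentrated in degrees $0,\ldots,n-1$.
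For $j\geq0$, let $F^n_j(X)$ be the quotient of $F_j(X)$ by its components of degree $\geq n$. It vanishes for $j\geq n$.
For $0\leq j<n$, let $G_j^n(X)$ be the submodule of $G_j(X)$ formed by its components of degree $\geq0$.
Then $F^n_j$ and $G^n_j$ are the left and the right adjoint of $\A_n\to\M$, $M\mapsto M_j$.
As $F_j^n$ is exact and preserves projectives, we have
\begin{equation}\label{eq:Shapiro}
\Ext^t_{\A_n}(F_j^n(Z),M)\cong\Ext^t_\M(Z,M_j)\qquad\text{for $t\geq0$.}
\end{equation}

The highest non-zero component of a module is a submodule.
So the simple objects of $\A_n$ are the $Y\sh j$ with $Y\in\M$ simple and $0\leq j<n$.
Let $P_Y$ and $I_Y$ be the projective cover and the injective envelope of $Y$ in $\M$.
Then $F^n_j(P_Y)$ and $G_j^n(I_Y)$ are those of $Y\sh j$ in $\A_n$: by adjunction, they have the same local endomorphism rings as $P_Y$ and $I_Y$.
Hence $\A_n\simeq\mod\Gamma_n$ for the basic algebra
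\[
\Gamma_n=\End_{\A_n}\Bigl(\bigoplus_{j=0}^{n-1}\ \bigoplus_{Y\text{ simple}}F_j^n(P_Y)\Bigr).
\]

\begin{theorem}\label{thm:AG}
With the notation of (\ref{eq:parameters}), the following statements hold.
\begin{itemize}
\item[(1)] We have $\id_{\Gamma_N}\Gamma_N=d+1=\dom\Gamma_N$.
\item[(2)] The algebra $\Gamma_{N-a}$ has a $d$-precluster tilting module with endomorphism algebra $\Gamma_N$.
\item[(3)] If $\M$ is semisimple, then $\gl\Gamma_N=d+1$ and $\gl\Gamma_{N-a}=d$. In particular, the module in $(2)$ is $d$-cluster tilting and $\Gamma_{N-a}$ is $d$-representation-finite.
\item[(4)] If $\M$ is not semisimple, then $\gl\Gamma_N=\infty$.
\end{itemize}
\end{theorem}

We prove Theorem~\ref{thm:AG} after Lemma~\ref{lem:Ext}.
Write an integer $t\geq0$ as $t=u(m+1)+v$ with $0\leq v\leq m$, and put
\[
T_t=E^v\otimes\omega^{\otimes u},\qquad w(t)=up+v.
\]
The function $w$ is strictly increasing, and
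\begin{equation}\label{eq:weights}
w(d)=N-a-1,\qquad w(d+1)=N-a,\qquad w(d+2)=N.
\end{equation}
Since $\V$ is semisimple, the sequence (\ref{eq:Koszul}) splits in each degree.
So it remains exact after tensoring with an object of $\M$.
Let $Y\in\M$. We tensor (\ref{eq:Koszul}) with $\omega^{\otimes u}\otimes Y\sh{i+up}$ for $u=0,1,\ldots$ and splice the results.
This gives an exact sequence in $\A$
\begin{equation}\label{eq:resolution}
\cdots\to R_2\to R_1\to R_0\to Y\sh i\to0,\qquad R_t=F_{i+w(t)}(T_t\otimes Y),
\end{equation}
in which the kernel of $R_{d+1}\to R_d$ is $\omega^{\otimes q}\otimes Y\sh{i+N}$.
For $0\leq i<n$, we discard the components of degree $\geq n$ and obtain an exact sequence in $\A_n$
\begin{equation}\label{eq:truncated}
\cdots\to R^n_2\to R^n_1\to R^n_0\to Y\sh i\to0,\qquad R^n_t=F^n_{i+w(t)}(T_t\otimes Y).
\end{equation}

\begin{lemma}\label{lem:Ext}
Let $X,Y\in\M$ with $X$ projective, let $0\leq i,j<N$, and put $P=F_j^N(X)$.
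\begin{itemize}
\item[(a)] We have $\Ext^t_{\A_N}(Y\sh i,P)=0$ for $t>d+1$.
\item[(b)] If $i<a$, then $\Ext^t_{\A_N}(Y\sh i,P)=0$ for $0\leq t\leq d$.
\item[(c)] If $i<a$ and $j=i+N-a$, then
\[
\Ext^{d+1}_{\A_N}(Y\sh i,P)\cong\Hom_\M(\omega^{\otimes q}\otimes Y,\omega\otimes X).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Each component of $P$ is injective in $\M$.
By (\ref{eq:Shapiro}), we have $\Ext^{\geq1}_{\A_N}(R_t^N,P)=0$ for all $t$.
Therefore the groups in question are the cohomology groups of the complex $\Hom(R_\bullet^N,P)$.
By (\ref{eq:weights}), we have $R_t^N=0$ for $t>d+1$. This shows (a).

Suppose that $i<a$, and put $\widetilde P=F_j(X)$.
For $t\leq d+1$, we have $i+w(t)<N$ by (\ref{eq:weights}).
So $P$ and $\widetilde P$ have the same component in degree $i+w(t)$, and truncation induces bijections
\[
\Hom_\A(R_t,\widetilde P)\xrightarrow{\ \sim\ }\Hom_{\A_N}(R_t^N,P),\qquad0\leq t\leq d+1,
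\]
compatible with the differentials.
By Lemma~\ref{lem:Frobenius}, the object $\widetilde P\cong G_{j+a}(\omega\otimes X)$ is injective in $\A$.
We apply $\Hom_\A(-,\widetilde P)$ to the exact sequence
\[
0\to\omega^{\otimes q}\otimes Y\sh{i+N}\to R_{d+1}\to\cdots\to R_0\to Y\sh i\to0.
\]
It follows that $\Hom(R_\bullet^N,P)$ has no cohomology in degrees $1,\ldots,d$, and that its cohomology groups in degrees $0$ and $d+1$ are
\[
\Hom_\A(Y\sh i,\widetilde P)\qquad\text{and}\qquad\Hom_\A(\omega^{\otimes q}\otimes Y\sh{i+N},\widetilde P).
\]
For each $M\in\A$, we have $\Hom_\A(M,\widetilde P)\cong\Hom_\M(M_{j+a},\omega\otimes X)$.
Since $i<j+a$, the first group vanishes, which shows (b).
If $j+a=i+N$, the second group is the one in (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AG}]
Let $Y\in\M$ be simple and $0\leq i<N$.
If $i\geq a$, then Lemma~\ref{lem:Frobenius} gives
\[
G_i^N(I_Y)=G_i(I_Y)\cong F_{i-a}(\omega^{-1}\otimes I_Y),
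\]
and this object is projective.
If $i<a$, then $Y\sh i$ does not embed in a projective object of $\A_N$, by Lemma~\ref{lem:Ext}~(b) for $t=0$.
Thus the injective envelope of $Y\sh i$ is projective if and only if $i\geq a$.

This envelope occurs in the $t$-th term of the minimal injective coresolution of an object $P$ if and only if $\Ext^t(Y\sh i,P)\neq0$.
Take $P=\Gamma_N$.
By Lemma~\ref{lem:Ext}~(a), the terms with $t>d+1$ vanish.
By (b), the terms with $t\leq d$ are projective.
By (c), applied to $i=0$ and $X=\omega^{\otimes(q-1)}\otimes I_Y$, the term with $t=d+1$ is not projective.
This shows (1).

By the above, the indecomposable projective-injective objects of $\A_N$ are the $F_j(P_Y)$ with $0\leq j<N-a$.
For $0\leq j,j'<N-a$, truncation induces a bijection
\[
\Hom(F_j(X),F_{j'}(X'))\xrightarrow{\ \sim\ }\Hom(F^{N-a}_j(X),F^{N-a}_{j'}(X')),
\]
since both sides identify with $\Hom_\M(X,S^{j-j'}\otimes X')$.
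So the endomorphism algebra of the basic projective-injective generator is $\Gamma_{N-a}$.
Now (2) follows from (1) and Theorem~\ref{intro:classical}.

Suppose that $\M$ is semisimple.
Then (\ref{eq:truncated}) is a projective resolution, and it is minimal because $w$ is strictly increasing.
For $n=N$, it has length at most $d+1$. Together with (1), this gives $\gl\Gamma_N=d+1$.
For $n=N-a$, it has length at most $d$ by (\ref{eq:weights}).
If $i=0$ and $Y\neq0$, its $d$-th term is non-zero: we have $T_d\cong L\otimes\omega^{\otimes(q-1)}$, so that $Y$ is a direct summand of $T_d^*\otimes T_d\otimes Y$.
Hence $\gl\Gamma_{N-a}=d$, and (3) follows from Theorem~\ref{intro:classical}.

Finally, (\ref{eq:Shapiro}) gives $\Ext^t_{\A_N}(F_0^N(Z),Y\sh0)\cong\Ext^t_\M(Z,Y)$.
A self-injective algebra which is not semisimple has infinite global dimension. This shows (4).
\end{proof}

\begin{example}
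Let $2\leq m'\leq p-2$, and let $\M$ be the category of right modules in $\V$ over the symmetric algebra of $L_{m'}$.
The category $\V$ acts on $\M$ from the left.
By Lemma~\ref{lem:Koszul}~(b), free modules are coinduced, as in Lemma~\ref{lem:Frobenius}.
So $\M$ is a coefficient category. It has $p-1$ simple objects and is not semisimple.
For $q=1$, we obtain $d$-minimal Auslander--Gorenstein algebras of infinite global dimension with $p(p-1)$ simple modules, for each $1\leq d\leq p-3$.
\end{example}

\section{Connection to fractionally Calabi--Yau algebras}
In this section, we take $\M=\V$ and keep the notation of (\ref{eq:parameters}).
We first pass to a block of $\Gamma_{N-a}$ and compute its invariants. We then compare it with the standard constructions.

\subsection{The semisimple case}
By (\ref{eq:Verlinde}), the category $\V$ has a $\Z/2$-grading $\V=\V_0\oplus\V_1$ with $L_r\in\V_{r-1}$.
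Each component has $(p-1)/2$ simple objects.
Since $S^e\in\V_{e(m-1)}$, the category $\A_n$ is the product of two subcategories, defined for $\epsilon\in\Z/2$ by the condition that $M_j\in\V_{j(m-1)+\epsilon}$ for all $j$.
They are exchanged by the equivalence $-\otimes\chi$.
We denote by $\Gamma_n^+$ the factor of $\Gamma_n$ corresponding to $\epsilon=0$, so that $\Gamma_n\cong\Gamma_n^+\times\Gamma_n^+$.

The quiver of $\Gamma_n^+$ can be read off from the minimal resolutions (\ref{eq:truncated}).
Its vertices are the pairs $(r,j)$ with
\[
0\leq j<n,\qquad1\leq r\leq p-1,\qquad r-1\equiv j(m-1)\pmod2.
\]
There is one arrow joining $(r,j)$ to $(s,j+1)$ if $L_s$ is a summand of $L\otimes L_r$, and there are no other arrows.
By (\ref{eq:Verlinde}), this condition reads
\begin{equation}\label{eq:arrows}
|r-s|\leq m-1,\qquad m+1\leq r+s\leq2p-m-1.
\end{equation}

\begin{theorem}\label{thm:RF}
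The algebra $\Lambda=\Gamma_{N-a}^+$ is basic, connected and $d$-representation-finite, with $d$-Auslander algebra $\Gamma_N^+$. Moreover,
\begin{itemize}
\item[(1)] $\Lambda$ has $(N-a)(p-1)/2$ simple modules, all one-dimensional;
\item[(2)] its basic $d$-cluster tilting module has $N(p-1)/2$ indecomposable summands;
\item[(3)] $\Lambda$ is fractionally Calabi--Yau of dimension $da/N$.
\end{itemize}
\end{theorem}
\begin{proof}
The identifications in the proof of Theorem~\ref{thm:AG} respect the decomposition into two factors.
So $\Lambda$ is $d$-representation-finite with $d$-Auslander algebra $\Gamma_N^+$.
Statements (1) and (2) follow by counting vertices, since the simple objects of $\V$ have endomorphism ring $k$.

Let us show that $\Lambda$ is connected. Note that $N-a\geq m\geq2$.
Each vertex $(s,j)$ with $j\geq1$ is joined to a vertex $(r,j-1)$, because $L\otimes L_s\neq0$ and $L$ is self-dual.
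So it suffices to connect $(r,0)$ to $(r+2,0)$ for odd $r\leq p-4$.
By (\ref{eq:Verlinde}), the object $L_3$ is a summand of $L\otimes L$, and $L_{r+2}$ is a summand of $L_3\otimes L_r$.
Hence
\[
\Hom(L\otimes L_r,L\otimes L_{r+2})\cong\Hom(L\otimes L\otimes L_r,L_{r+2})\neq0,
\]
and the two vertices have a common neighbour $(s,1)$.

By Theorem~\ref{intro:HI} and statements (1) and (2), the algebra $\Lambda$ is twisted fractionally Calabi--Yau of dimension $da/N$.
It remains to remove the twist.
The construction of $\Lambda$ commutes with extension of scalars, so it is enough to find an isomorphism of bimodule complexes when $k=\mathbb F_p$.
Choose $\ell$ and $u$ with $\nu^\ell(\Lambda)\cong\Lambda[u]$.
Then the $\ell$-th derived tensor power of $D\Lambda$, shifted by $-u$, is an invertible bimodule which is free of rank one on one side.
So it is the twist of $\Lambda$ by an automorphism.
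Since $\Lambda$ is a finite ring, this automorphism has finite order $e$.
Hence the $e\ell$-th derived tensor power of $D\Lambda$ is isomorphic to $\Lambda[eu]$ in the derived category of bimodules. This shows (3).
\end{proof}

For $q=1$, we have $N=p$ and $N-a=d+1$, and we obtain Theorem~\ref{intro:main}.

\begin{example}
Let $q=1$. For $m=2$, condition (\ref{eq:arrows}) gives the bipartite quiver of type $A_{p-1}$.
It has $p(p-1)/2$ indecomposable representations and Calabi--Yau dimension $(p-2)/p$, in accordance with the theorem.

For $p=7$ and $m=4$, the quiver has four columns, labelled alternately by $\{1,3,5\}$ and $\{2,4,6\}$.
Consecutive columns are joined along the pairs
\[
\{1,4\},\quad\{3,2\},\quad\{3,4\},\quad\{3,6\},\quad\{5,2\},\quad\{5,4\}.
\]
We obtain a $3$-representation-finite algebra with $12$ simple modules and Calabi--Yau dimension $9/7$.
Its $3$-cluster tilting module has $21$ indecomposable summands.
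The corresponding numbers in type $A$ are $20$ and $35$.
\end{example}

\subsection{Comparison with the standard constructions}
Assume that $k$ is algebraically closed. We use two known results.
First, for $e\geq1$ and $h\geq e+2$, the $e$-representation-finite algebra of type $A$ with $\binom{h-1}{e}$ simple modules has an $e$-cluster tilting module with $\binom{h}{e+1}$ indecomposable summands \cite{Iyama11,IO}.
Second, let $A$ be an algebra of finite global dimension with $\nu^\ell(A)\cong A[u]$, where $\ell\geq2$, $u\geq0$ and $\ell+u\geq3$.
Let $A^{(i)}$ denote its $i$-th replicated algebra, which has $(i+1)r(A)$ simple modules.
Then $A^{(\ell-2)}$ is $(\ell+u-2)$-representation-finite, with higher Auslander algebra $A^{(\ell-1)}$ \cite[Section 3.2]{CIM}.

Let $\K$ be the smallest class of basic algebras which contains the path algebras of Dynkin quivers and the above algebras of type $A$, and which is closed under derived equivalences, tensor products and the replications $A\mapsto A^{(\ell-2)}$.

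\begin{proposition}\label{prop:exponential}
Each algebra $A$ in $\K$ satisfies $r(A)\geq2^{c(A)}$.
\end{proposition}
\begin{proof}
For a Dynkin quiver, either $r=1$ and $c=0$, or $r\geq2$ and $c<1$.
In type $A$, put $f=h-1-e$. By Theorem~\ref{intro:HI}, we have
\[
c=\frac{ef}{e+f+1}\leq\min(e,f),\qquad r=\binom{e+f}{e}\geq2^{\min(e,f)}.
\]
Both $r$ and $c$ are derived invariants.
Under tensor products, $r$ is multiplicative and $c$ is additive.
Finally, Theorem~\ref{intro:HI} gives
\[
c(A^{(\ell-2)})=\frac{\ell+u-2}{\ell}=c(A)+1-\frac2\ell.
\]
Since $r(A^{(\ell-2)})=(\ell-1)r(A)$ and $\ell-1\geq2^{1-2/\ell}$ for $\ell\geq2$, replication preserves the inequality.
\end{proof}

\begin{corollary}\label{cor:sqrt}
Write $p=2n+1$, and let $\Lambda$ be the algebra of Theorem~\ref{thm:RF} for $q=1$ and $m=n$. Then
\[
r(\Lambda)=n^2,\qquad c(\Lambda)=\frac{n^2-1}{2n+1}>\frac{n-1}{2}.
\]
If $p\geq37$, then $\Lambda$ does not belong to $\K$.
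\end{corollary}
\begin{proof}
Here $d=n-1$ and $a=n+1$, so the formulas follow from Theorem~\ref{thm:RF}.
For $n=18$, we have
\[
c(\Lambda)=323/37>8.7>\log_2 324.
\]
When $n\geq18$ increases by $1$, the number $(n^2-1)/(2n+1)$ increases by more than $1/2$, and $\log_2n^2$ increases by less than $1/2$.
Thus $r(\Lambda)<2^{c(\Lambda)}$ for all $n\geq18$, and we conclude by Proposition~\ref{prop:exponential}.
\end{proof}

\begin{remark}
Changing the coefficient category cannot reduce the number of vertices in a column below $(p-1)/2$.
Indeed, $K_0(\V_0)\otimes\mathbb Q$ is the field $\mathbb Q(\cos(2\pi/p))$, which has degree $(p-1)/2$, cf.~\cite{EOV}.
The rational Grothendieck group of any module category over $\V_0$ is a vector space over this field.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BBK} S.~Brenner, M.~C.~R.~Butler and A.~D.~King, \emph{Periodic algebras which are almost Koszul}, Algebr. Represent. Theory \textbf{5} (2002).
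\bibitem{CIM} A.~Chan, O.~Iyama and R.~Marczinzik, \emph{Fractionally Calabi--Yau algebras and cluster tilting}, arXiv:2604.19582.
\bibitem{Chen} X.~Chen, \emph{Iyama--Solberg correspondence for exact dg categories}, arXiv:2401.02064.
\bibitem{Etingof} P.~Etingof, \emph{Koszul duality and the PBW theorem in symmetric tensor categories in positive characteristic}, Adv. Math. \textbf{327} (2018).
\bibitem{EOV} P.~Etingof, V.~Ostrik and S.~Venkatesh, \emph{Computations in symmetric fusion categories in characteristic $p$}, Int. Math. Res. Not. IMRN (2017).
\bibitem{EP} D.~E.~Evans and M.~Pugh, \emph{The Nakayama automorphism of the almost Calabi--Yau algebras associated to $SU(3)$ modular invariants}, Comm. Math. Phys. \textbf{312} (2012).
\bibitem{GI} J.~Grant and O.~Iyama, \emph{Higher preprojective algebras, Koszul algebras, and superpotentials}, Compos. Math. \textbf{156} (2020).
\bibitem{HI} M.~Herschend and O.~Iyama, \emph{$n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras}, Bull. Lond. Math. Soc. \textbf{43} (2011).
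\bibitem{Iyama07} O.~Iyama, \emph{Auslander correspondence}, Adv. Math. \textbf{210} (2007).
\bibitem{Iyama11} O.~Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv. Math. \textbf{226} (2011).
\bibitem{IO} O.~Iyama and S.~Oppermann, \emph{$n$-representation-finite algebras and $n$-APR tilting}, Trans. Amer. Math. Soc. \textbf{363} (2011).
\bibitem{IS} O.~Iyama and {\O}.~Solberg, \emph{Auslander--Gorenstein algebras and precluster tilting}, Adv. Math. \textbf{326} (2018).
\bibitem{MM} H.~Minamoto and I.~Mori, \emph{The structure of AS-Gorenstein algebras}, Adv. Math. \textbf{226} (2011).
\bibitem{Ostrik} V.~Ostrik, \emph{On symmetric fusion categories in positive characteristic}, Selecta Math. (N.S.) \textbf{26} (2020).
\end{thebibliography}

\end{document}
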